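\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\CR}{\overline{\partial}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}[thm]{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Floer curves for Hamiltonian PDEs using the Cauchy kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fabert and Lamoree that, for a Hamiltonian PDE with admissible regularizing nonlinearity, a Floer curve joins the origin to a forced time-periodic solution. The linear Floer operator has an explicit fundamental solution, which the Diophantine condition makes integrable apart from one rank-one term. A single application of the Schauder--Tychonoff theorem then yields the curve together with bounds on all its derivatives. The argument needs no finite-dimensional approximation, moduli space, bubbling-off analysis or elliptic regularity theory, and it gives somewhat more regularity than the original one.
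\end{abstract}

\tableofcontents

\section*{Introduction}
Since the work of Gromov \cite{Gr} and Floer \cite{Fl}, periodic orbits of Hamiltonian systems have been found as limits of solutions of a perturbed Cauchy--Riemann equation on a cylinder. For a Hamiltonian PDE this method meets two obstacles. The phase space is not locally compact, and the eigenvalues of the linear return map accumulate at $1$, which is a small divisor problem.

Building on \cite{F}, Fabert and Lamoree \cite{FL} showed that both obstacles can be overcome when the nonlinearity is sufficiently regularizing. Their proof starts in finite dimensions, where Floer curves come from a one-parameter moduli space by transversality and Gromov--Floer compactness. Bubbling-off analysis and elliptic bootstrapping give bounds independent of the dimension, a Fourier estimate controls the high modes, and the dimension is then sent to infinity. We know of no other proof of their main theorem. The sequel \cite{FL2} follows the same scheme, and \cite{FL3} develops the corresponding Fredholm theory.

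In this paper we solve the Floer equation directly in the Hilbert space. The proof rests on two observations. First, the fundamental solution of the linear equation is a periodic version of the Cauchy kernel, and the only effect of the small divisors is that, with a fixed loss of spatial derivatives, it decays like an integrable power instead of exponentially. Secondly, an integrable kernel is the sum of a smooth kernel and a small one. This allows us to build bounds for all derivatives into the convex set on which we look for a fixed point, so that no regularity theory is needed afterwards.

Several ingredients are classical. Finding bounded solutions by means of a Green's function goes back to Perron \cite{Pe}; see \cite{Pr} for nonlinear equations in Hilbert space whose linear part has an exponential dichotomy, a property which fails here. Invariant sets defined by bounds on derivatives appear in Lanford's proof of the center manifold theorem \cite{La}. The idea of paying for the small divisors, mode by mode, with the smoothing of the nonlinearity is taken from \cite[Section 7]{FL}, and the concluding energy argument is the standard one of Floer theory. No result of \cite{FL} is used in the proof. Our subject is their Main Theorem 4.1; we do not treat their compactness theorem for the approximating curves, nor their cup-length estimate, where the target is not linear.

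Sections \ref{setting} and \ref{main} contain the setting and the statement. The linear equation is solved in Section \ref{sdp} and the nonlinear one in Section \ref{fixed}. Section \ref{completing} establishes the asymptotics and the regularity, and Section \ref{periodic} records the consequences for periodic solutions.

\section{Hamiltonian PDEs with $A$-admissible nonlinearities}\label{setting}
We recall the framework of \cite{FL}. Let $\Hil$ be a complex Hilbert space with orthonormal basis $(z_n)_{n\in\Z}$, and let $\langle\cdot,\cdot\rangle$ be the real part of its Hermitian product. With $[n]=\max(1,|n|)$, the Hilbert scale $(\Hil_\tau)_{\tau\in\R}$ is defined by the norms
\[
\Big|\sum_n\hat u(n)z_n\Big|_\tau^2=\sum_n[n]^{2\tau}|\hat u(n)|^2 .
\]
Thus $\Hil_0=\Hil$, and $\Hil_\tau$ embeds compactly in $\Hil_\sigma$ for $\tau>\sigma$. We write $\Pi$ for the orthogonal projection onto $\C z_0$.

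The operator $A$ is given by $Az_n=\lambda_nz_n$ with $\lambda_n=an^d$, where $a>0$ and $d\ge1$ is an integer. It maps $\Hil_\tau$ boundedly to $\Hil_{\tau-d}$, and the free flow $\phi^A_t=e^{itA}$ is a strongly continuous unitary group on every $\Hil_\tau$. The Hamiltonian PDE is
\begin{equation}\label{pde}
\dot u=iAu+i\nabla F_t(u),\qquad u(t+T)=u(t).
\end{equation}
The \emph{irrationality measure} $r\geq2$ of a real number $\theta$ is the infimum of all $\rho$ for which there is $c>0$ with $|\theta-p/q|\ge cq^{-\rho}$ for all integers $p$ and $q\ge1$.

\begin{definition}[\cite{FL}]\label{admissible}
The nonlinearity $F$ is \emph{$A$-admissible} if the following hold.
\begin{enumerate}
\item $F_{t+T}=F_t$, and $aT/2\pi$ has finite irrationality measure $r$.
\item For some $h>dr$, $F$ is \emph{$h$-regularizing}: it extends to a smooth function on $\R\times\Hil_{-h}$.
\item The extension has bounded $C^\alpha$-norms for all $\alpha$.
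\item For each $k$ there is $R_k$ such that $F_t(u)=0$ whenever $\sum_{|n|\le k}|\hat u(n)|^2>R_k^2$.
\end{enumerate}
It is \emph{$\infty$-regularizing} if it is $h$-regularizing for every $h$.
\end{definition}

Put $N(t,u)=\nabla F_t(u)$. Since $\Hil_h$ is dual to $\Hil_{-h}$, conditions 2--4 imply the following two properties, and we use these conditions in no other way.
\begin{itemize}
\item[(N1)] $N:\R/T\Z\times\Hil\to\Hil_h$ is smooth, and $|N|_h\le B$ for some constant $B$.
\item[(N2)] There is $R>0$ such that $N(t,u)=0$ whenever $|\Pi u|>R$.
\end{itemize}

\section{Main theorem}\label{main}
Let $G_t=F_t\circ\phi^A_t$, so that $\nabla G_t(u)=e^{-itA}N(t,e^{itA}u)$. The substitution $u(t)=\phi^A_tu_1(t)$ turns \eqref{pde} into
\begin{equation}\label{orbit}
\dot u_1=i\nabla G_t(u_1),\qquad u_1(t+T)=\phi^A_{-T}u_1(t).
\end{equation}
Fix a smooth function $\varphi:\R\to[0,1]$ with $\varphi(s)=0$ for $s\le-1$ and $\varphi(s)=1$ for $s\ge0$, and write $\CR=\partial_s+i\partial_t$. A \emph{Floer curve} is a solution of
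\begin{equation}\label{floer}
\CR\wt u+\varphi(s)\nabla G_t(\wt u)=0,\qquad \wt u(s,t+T)=\phi^A_{-T}\wt u(s,t).
\end{equation}

\begin{maintheorem}\label{mainthm}
Let $F$ be $A$-admissible and $m=\lfloor h/d\rfloor$. There are a Floer curve $\wt u\in C^{m+1}(\R^2,\Hil)$ and a solution $u_1\in C^{m+1}(\R,\Hil)$ of \eqref{orbit} with the following properties.
\begin{enumerate}
\item[(i)] For every $\sigma<h-d(r-1)$, both $\wt u$ and $u_1$ are bounded continuous maps into $\Hil_\sigma$.
\item[(ii)] We have $\wt u(s,t)\to0$ as $s\to-\infty$, and $\wt u(s_j,t)\to u_1(t)$ along a sequence $s_j\to+\infty$. Both limits hold in $\Hil$, uniformly in $t$, with all derivatives of order at most $m+1$.
\item[(iii)] If $F$ is $\infty$-regularizing, then $\wt u$ and $u_1$ are smooth maps into every $\Hil_\sigma$.
\end{enumerate}
\end{maintheorem}

This contains \cite[Main Theorem 4.1]{FL}, which has $m-1$ in place of $m+1$, the exponent $\sigma=h-d(r-1)-\frac12$, and a sequential limit at $-\infty$. As in \cite[Section 8]{FL}, derivatives are taken in $\Hil$; the last remark of Section \ref{completing} shows that this is unavoidable. When $(\Hil_\sigma)$ is a Sobolev scale of functions of $x\in\R/X\Z$, statement (iii) is smoothness in $s$, $t$ and $x$.

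We work on the cylinder $Z=\R\times\R/T\Z$ with the map $v=e^{itA}\wt u$, for which \eqref{floer} reads
\begin{equation}\label{floer2}
(\CR+A)v=f_v,\qquad f_v(s,t):=-\varphi(s)N(t,v(s,t)).
\end{equation}
The space $C^\infty(Z,\Hil_\tau)$ carries the Fr\'echet topology of locally uniform convergence of all derivatives. We set
\[
\|f\|_{k,\tau}=\max_{|\alpha|=k}\,\sup_Z|\partial^\alpha f|_\tau ,
\]
and we write $f\in C_b^\infty(Z,\Hil_\tau)$ if $f$ is smooth and these numbers are finite for all $k\ge0$.

Two general theorems will be used. By \emph{Arzel\`a--Ascoli}, a subset of $C^\infty(Z,\Hil_\sigma)$ is relatively compact if, for some $\tau>\sigma$, the derivatives of each order $k\geq0$ of its elements are uniformly bounded in $\Hil_\tau$ on compact subsets of $Z$. By \emph{Schauder--Tychonoff} \cite{Ty}, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

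\section{Small divisor problem}\label{sdp}
Put $\nu=2\pi/T$ and $\zeta=s+it$. Let $\mu_n\in[0,\nu)$ be determined by $\lambda_n-\mu_n\in\nu\Z$, and define
\[
E_n(s,t)=e^{i\lambda_nt}\,\frac{e^{-\mu_n\zeta}}{T(1-e^{-\nu\zeta})} .
\]
This function is $T$-periodic in $t$. The fraction is meromorphic in $\zeta$, and its only pole with $|t|\le T/2$ is a simple one at $0$ with residue $1/2\pi$. Since $\CR\frac1{2\pi\zeta}$ is the Dirac measure $\delta$, and $(\CR+\lambda_n)\circ e^{i\lambda_nt}=e^{i\lambda_nt}\circ\CR$, we have
\begin{equation}\label{fundamental}
(\CR+\lambda_n)E_n=\delta\qquad\text{on }Z.
\end{equation}
Because $\lambda_0=0$, the function $E_0$ tends to $1/T$ as $s\to+\infty$. We split off this constant by setting
\[
K_0=E_0-T^{-1}\mathbf 1_{\{s>0\}},\qquad K_n=E_n\quad(n\ne0).
\]
Let $K(s,t)$ be the diagonal operator $z_n\mapsto K_n(s,t)z_n$. The next lemma is the only place where the Diophantine condition enters.

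\begin{lemma}\label{kernel}
If $\sigma<\tau-d(r-1)$, then $K$ is an integrable function on $Z$ with values in the Banach space $\mathcal L(\Hil_\tau,\Hil_\sigma)$ of bounded operators.
\end{lemma}
\begin{proof}
Put $\beta=\tau-\sigma$ and choose $\kappa$ with $d(r-1)<\kappa<\beta$. Let $\epsilon_0=\nu$, and for $n\neq0$ let
\[
\epsilon_n=\min(\mu_n,\nu-\mu_n)=\nu\dist\Big(\frac{aT}{2\pi}n^d,\Z\Big).
\]
The definition of $r$, with $\rho=1+\kappa/d>r$ and $q=|n|^d$, gives $c>0$ such that $\epsilon_n\ge c[n]^{-\kappa}$ for all $n$.

Take $|t|\le T/2$. For $n\ne0$ we have
\[
T|K_n|=\frac{e^{-\mu_n|s|}}{|1-e^{-\nu\zeta}|}\quad(s>0),\qquad
T|K_n|=\frac{e^{-(\nu-\mu_n)|s|}}{|1-e^{\nu\zeta}|}\quad(s<0),
\]
and for $n=0$ the same formulas hold with both numerators replaced by $e^{-\nu|s|}$. Hence
\[
|K_n|\le C(1+|\zeta|^{-1})e^{-\epsilon_n|s|}
\]
with $C$ independent of $n$. From $e^{-x}\le C'(1+x)^{-\beta/\kappa}$ for $x\ge0$ we get
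\[
[n]^{-\beta}e^{-\epsilon_n|s|}\le C'\big([n]^\kappa+c|s|\big)^{-\beta/\kappa}\le C'(1+c|s|)^{-\beta/\kappa}.
\]
Therefore the operator norm satisfies
\[
\|K(s,t)\|=\sup_n\,[n]^{-\beta}|K_n(s,t)|\le CC'(1+|\zeta|^{-1})(1+c|s|)^{-\beta/\kappa},
\]
which is integrable on $Z$ because $\beta>\kappa$. Finally, $K$ is measurable: on $\{s\ne0\}$ it is the locally uniform limit in norm of its finite truncations, which are continuous there.
\end{proof}

For $f\in C_b^\infty(Z,\Hil_\tau)$ vanishing on $\{s\le-1\}$ define
\[
Sf=K*f+w_f,\qquad w_f(s)=\frac1T\int_{-1}^s\int_0^T\Pi f(s',t)\,dt\,ds',
\]
where $*$ is convolution on $Z$. The $n$-th coefficient of $Sf$ is $E_n*f_n$, where $f_n$ is the $n$-th coefficient of $f$. In particular $Sf$ does not depend on the choice of $\tau$.

\begin{lemma}\label{linear}
Let $\sigma<\tau-d(r-1)$ and let $f$ be as above.
\begin{enumerate}
\item[(a)] $K*f\in C^\infty_b(Z,\Hil_\sigma)$, and $\|K*f\|_{k,\sigma}\le\|K\|_{L^1}\|f\|_{k,\tau}$ for all $k\geq0$.
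\item[(b)] $Sf$ and each of its derivatives tend to $0$ in $\Hil_\sigma$ as $s\to-\infty$, uniformly in $t$.
\item[(c)] $(\CR+A)Sf=f$.
\item[(d)] For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $f$, such that
\[
\|Sf\|_{k,\sigma}\le\varepsilon\|f\|_{k,\tau}+C_\varepsilon\|f\|_{k-1,\tau}\qquad\text{for all }k\ge1 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiation under the integral gives $\partial^\alpha(K*f)=K*\partial^\alpha f$, which proves (a). The value of this convolution at $(s,t)$ involves only the restriction of $K$ to $(-\infty,s+1]\times\R/T\Z$. Since $w_f(s)=0$ for $s\le-1$, (b) follows.

For (c) we must show $E_n*(\CR+\lambda_n)f_n=f_n$. If $f_n$ has compact support, this is \eqref{fundamental}. In general, multiply $f_n$ by $1-\varphi(s-\ell)$ and let $\ell\to\infty$. Dominated convergence applies because $E_n$ is integrable on every half-cylinder $\{s\le s_0\}$.

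For (d), use the density of smooth compactly supported functions in $L^1$ to write $K=K'+K''$, with $\|K'\|_{L^1}\le\varepsilon$ and $K''\in C_c^\infty(Z,\mathcal L(\Hil_\tau,\Hil_\sigma))$. If $|\alpha|=k$, write $\partial^\alpha=\partial\,\partial^{\alpha'}$ with $\partial\in\{\partial_s,\partial_t\}$ and $|\alpha'|=k-1$. Then
\[
\partial^\alpha Sf=K'*\partial^\alpha f+(\partial K'')*\partial^{\alpha'}f+\partial^\alpha w_f .
\]
The last term is either zero or the mean over $t$ of $\Pi\partial_s^{k-1}f$. So we may take $C_\varepsilon=1+\|\partial_sK''\|_{L^1}+\|\partial_tK''\|_{L^1}$.
\end{proof}

\section{Existence of the Floer curve}\label{fixed}
Write $\sigma_*=h-d(r-1)$. The hypothesis $h>dr$ says that $\sigma_*>d$, so Lemma \ref{linear} applies with $\tau=h$ and $\sigma=d$.

\begin{proposition}\label{existence}
Equation \eqref{floer2} has a solution $v$ with $v=Sf_v$ and $f_v\in C_b^\infty(Z,\Hil_h)$, which belongs to $C_b^\infty(Z,\Hil_\sigma)$ for every $\sigma<\sigma_*$.
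\end{proposition}
\begin{proof}
\emph{Step 1: a compact convex set.} Let $M=B\|K\|_{L^1}$, where $K$ is viewed as a map into $\mathcal L(\Hil_h,\Hil_d)$, and let
\[
Q=\{u\in\Hil:\ |u-\Pi u|_d\le M\}.
\]
Every derivative of $N$ is bounded on $\R/T\Z\times Q$. Indeed, it vanishes where $|\Pi u|>R$, and the remaining part of this set is compact. Let $L>0$ be a bound there for $D_uN\in\mathcal L(\Hil,\Hil_h)$.

Given constants $M_1,M_2,\dots\ge0$, let $\mathcal C$ be the set of all $v\in C^\infty(Z,\Hil)$ with
\[
v(Z)\subset Q,\qquad|\Pi v(s,t)|\le M+B(1+|s|),\qquad\|v\|_{k,d}\le M_k\quad(k\ge1).
\]
This set is convex and contains $0$. It is closed, since closed balls of $\Hil_d$ are closed in $\Hil$, and so it is compact by Arzel\`a--Ascoli.

\emph{Step 2: choice of the constants.} Let $v\in\mathcal C$. By (N1), $\|f_v\|_{0,h}\le B$. For $|\alpha|=k\ge1$, the only term of $\partial^\alpha f_v$ containing a derivative of $v$ of order $k$ is $-\varphi\,D_uN(t,v)\,\partial^\alpha v$. Hence
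\[
\|f_v\|_{k,h}\le LM_k+P_k ,
\]
where $P_k$ depends only on $M_1,\dots,M_{k-1}$ and the fixed data. In particular $f_v\in C_b^\infty(Z,\Hil_h)$, and $\Phi(v):=Sf_v$ is defined. We have
\[
\|K*f_v\|_{0,d}\le M,\qquad w_{f_v}(s)\in\C z_0,\qquad |w_{f_v}(s)|\le B(1+|s|),
\]
so $\Phi(v)$ satisfies the first two conditions defining $\mathcal C$. Lemma \ref{linear}(d) with $\varepsilon=1/(2L)$ gives
\[
\|\Phi(v)\|_{k,d}\le\tfrac12M_k+P_k',
\]
where $P'_k$ again depends only on $M_1,\dots,M_{k-1}$ and the fixed data. Choosing $M_k=2P_k'$ recursively, we obtain $\Phi(\mathcal C)\subset\mathcal C$.

\emph{Step 3: the fixed point.} If $v_j\to v$ in $\mathcal C$, then $f_{v_j}\to f_v$ pointwise in $\Hil_h$, with the uniform bound $B$. By dominated convergence, $\Phi(v_j)\to\Phi(v)$ pointwise, and therefore in $\mathcal C$, because $\mathcal C$ is compact. So $\Phi$ is continuous and has a fixed point $v$ by Schauder--Tychonoff. By Lemma \ref{linear}(c), $v$ solves \eqref{floer2}.

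\emph{Step 4: the zero mode.} Write $v=K*f_v+w$ with $w=w_{f_v}$. By Lemma \ref{linear}(a), $K*f_v\in C^\infty_b(Z,\Hil_\sigma)$ for all $\sigma<\sigma_*$. The derivatives of $w$ of positive order are bounded, so it remains to bound $w$ itself. If $|w(s)|>R+M$, then $|\Pi v(s,t)|>R$ for all $t$, and (N2) gives $w'(s)=0$. Thus $w$ is locally constant on the open set $\{|w|>R+M\}$. As $w$ is continuous and $w(-1)=0$, this set is empty.
\end{proof}

\section{Completing the proof}\label{completing}
Let $v$ be given by Proposition \ref{existence} and put $f=f_v$. Since $v$ is bounded in $\Hil_d$, its image is relatively compact in $\Hil$. We first find the limit at $+\infty$.

\begin{proposition}\label{limit}
There are $s_j\to+\infty$ and a solution $v_+=v_+(t)$ of \eqref{pde} such that $v(s_j+\cdot\,,\cdot)\to v_+$ in $C^\infty(Z,\Hil_\sigma)$ for every $\sigma<\sigma_*$.
\end{proposition}
\begin{proof}
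The action
\[
\mathcal A(s)=\int_0^T\Big(\tfrac12\big\langle(i\partial_t+A)v,v\big\rangle+F_t(v)\Big)\,dt
\]
is bounded, because $v\in C_b^\infty(Z,\Hil_d)$ and $F$ is continuous. The operator $i\partial_t+A$ is symmetric on smooth loops in $\Hil_d$. For $s\geq0$, equation \eqref{floer2} therefore gives
\[
\mathcal A'(s)=\int_0^T\big\langle(i\partial_t+A)v+N(t,v),\partial_sv\big\rangle\,dt=-\int_0^T|\partial_sv|^2\,dt .
\]
Hence $\int_0^\infty\int_0^T|\partial_sv|^2\,dt\,ds<\infty$. By Arzel\`a--Ascoli and a diagonal argument, there are $s_j\to+\infty$ such that the translates $v(s_j+\cdot\,,\cdot)$ converge to a map $v_+$ in $C^\infty(Z,\Hil_\sigma)$ for every $\sigma<\sigma_*$. The integral of $|\partial_sv|^2$ over $\{|s-s_j|\le\ell\}$ tends to $0$ for every $\ell$, so $\partial_sv_+=0$. Passing to the limit in \eqref{floer2} gives $(i\partial_t+A)v_++N(t,v_+)=0$, which is \eqref{pde}.
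\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainthm}]
Set $\wt u=e^{-itA}v$ and $u_1=e^{-itA}v_+$. These maps satisfy \eqref{floer} and \eqref{orbit} coefficient by coefficient. Statement (i) follows from Propositions \ref{existence} and \ref{limit}, since $e^{-itA}$ is a strongly continuous unitary group on $\Hil_\sigma$.

Let $D=\partial_t-iA$, so that $\partial_t\circ e^{-itA}=e^{-itA}\circ D$. Equation \eqref{floer2} says that $Dv=i\partial_sv-if$. By induction on $k$ we obtain, again for each coefficient,
\begin{equation}\label{derivatives}
\partial_s^p\partial_t^k\wt u=e^{-itA}\,\partial_s^p\Big((i\partial_s)^kv-i\sum_{l=0}^{k-1}(i\partial_s)^{k-1-l}D^lf\Big).
\end{equation}
For $l\le m$, the operator $D^l$ maps $C^\infty(Z,\Hil_h)$ continuously to $C^\infty(Z,\Hil)$, because $dm\le h$. So for $k\le m+1$ the right-hand side of \eqref{derivatives} is a continuous map into $\Hil$. By the fundamental theorem of calculus these maps are the partial derivatives of $\wt u$ in $\Hil$. Thus $\wt u\in C^{m+1}(\R^2,\Hil)$, and \eqref{floer} holds in $\Hil$. The same argument applies to $u_1$, with $v_+$ and $f_+=-N(t,v_+)$ in place of $v$ and $f$.

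For $s\le-1$ we have $f=0$, so \eqref{derivatives} and Lemma \ref{linear}(b) give the limit at $-\infty$. By Proposition \ref{limit} and the smoothness of $N$, we have $f(s_j+\cdot\,,\cdot)\to f_+$ in $C^\infty(Z,\Hil_h)$, so \eqref{derivatives} also gives the limit along $s_j$. Both limits are uniform in $t\in\R$, since the bracket in \eqref{derivatives} is periodic and $e^{-itA}$ is unitary. This proves (ii).

Finally, let $F$ be $\infty$-regularizing. For every $\tau$, the map $N$ is then smooth with values in $\Hil_\tau$, and its derivatives are bounded on the compact set $\R/T\Z\times\overline{v(Z)}$. Hence $f\in C_b^\infty(Z,\Hil_\tau)$ for every $\tau$. By Lemma \ref{linear}(a) and Step 4 above, $v=Sf$ lies in $C_b^\infty(Z,\Hil_\sigma)$ for every $\sigma$. By Arzel\`a--Ascoli the limit $v_+$ is also smooth in every $\Hil_\sigma$. Each derivative of $e^{-itA}$ costs only $d$ steps of the scale, and (iii) follows.
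\end{proof}

\begin{remark}
One cannot ask for $m-1$ derivatives in the norm of $\Hil_\tau$, where $\tau=\sigma_*-\frac12$. Take $F(u)=\chi(|u|^2_{-h})\langle c,u\rangle$, where $\chi\ge0$ is a cut-off function with $\chi(0)=1$, and $c\in\Hil_h$ lies in no smaller space of the scale. For any Floer curve with the stated limits, $\varphi(s)\chi(|\wt u|_{-h}^2)$ is nonzero somewhere. Otherwise the coefficients of $\wt u$ would be entire, hence zero by the maximum principle, contradicting $\chi(0)=1$. Near such a point we can solve \eqref{floer} for the term $e^{-itA}c$. If $\wt u$ had $m-1$ derivatives in $\Hil_\tau$, this term would have $m-2$, so that $c\in\Hil_{\tau+d(m-2)}$. This is false as soon as $m\ge r+2$.
\end{remark}

\section{Periodic solutions for Hamiltonian PDEs}\label{periodic}
Since $\sigma_*>d$, the loop $v_+$ of Proposition \ref{limit} takes values in the domain of $A$. We record this as follows.

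\begin{corollary}
If $F$ is $A$-admissible, then \eqref{pde} has a strong solution, which is a smooth map $\R/T\Z\to\Hil_\sigma$ for every $\sigma<h-d(r-1)$.
\end{corollary}

The support condition entered only through (N2), to control the vector $z_0$. This vector is fixed by the free flow, a point which is not treated separately in \cite{FL}. Some such condition is needed: $F(u)=\langle z_0,u\rangle$ satisfies (N1), but \eqref{pde} then gives $\Pi\dot u=iz_0$ and has no periodic solution. If the zero mode is removed from the phase space, as in the examples of \cite{FL3}, then $\Pi=0$, condition (N2) is empty, and the same proof gives the following.

\begin{corollary}
Replace $\Hil$ by the closed span of the vectors $z_n$ with $n\ne0$. Then Main Theorem \ref{mainthm} holds for every nonlinearity which satisfies conditions 1 and 2 of Definition \ref{admissible} and whose gradient is bounded in $\Hil_h$.
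\end{corollary}

\end{document}
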